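\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Slopes of submanifolds of Fano manifolds]{Slopes of smooth surfaces and of submanifolds of large codimension on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth curves along which a Fano manifold fails to be slope stable were determined by Hwang--Kim--Lee--Park and Fujita. We solve the same problem for smooth surfaces in every ambient dimension $n\geq4$. Apart from a plane in the quadric fourfold, all destabilizing surfaces come from one projective bundle construction. For large $n$, this construction also gives all destabilizing threefolds, whereas the corresponding statement is false for submanifolds of any dimension $d\geq 4$. For every $d$ and all large $n$, a Fano manifold is slope semistable but not slope stable along a $d$-dimensional submanifold exactly when the pair has the form $(S\times\PP^m,S\times\PP^k)$.
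\end{abstract}
\maketitle

\section{Introduction}

A K\"ahler--Einstein Fano manifold $X$ is K-semistable, and by the work of Ross and Thomas \cite{RT06,RT07} it is then slope semistable, for the polarization $-K_X$, along every subscheme. It is natural to ask which submanifolds can obstruct such a metric in this way. We say that $Z\subset X$ \emph{destabilizes} (resp.\ \emph{strictly destabilizes}) $X$ if $(X,-K_X)$ is not slope stable (resp.\ not slope semistable) with respect to $Z$.

Hwang, Kim, Lee and Park \cite{HKLP} proved that a destabilizing submanifold is Fano, and found the possible normal bundles of a destabilizing smooth curve when $n=\dim X\geq3$. K.~Fujita \cite{F11} then showed that there are just three such curves: a line in $\PP^n$, a curve $\PP^1\times\{\mathrm{pt}\}$ in $\PP^1\times\PP^{n-1}$, and an exceptional line in the blowup of $\PP^n$ along $\PP^{n-2}$. In \cite{F15} he treated ample divisors, and divisors on threefolds. The problem for submanifolds of higher dimension is raised at the end of Section~2 of \cite{HKLP}, and it is the subject of this paper.

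Let $S$ be a Fano manifold or a point. Let $\cF$ be a nef vector bundle on $S$ with $-K_S-c_1(\cF)$ ample, and let $u\geq1$ be an integer. We call
\[
X=\PP_S(\cF\oplus\cO_S^{u})\ \supset\ Z=\PP_S(\cO_S^{u})=S\times\PP^{u-1}
\]
a \emph{standard pair}, and a \emph{product pair} if $\cF$ is trivial. The three curves above are the standard pairs with $\dim Z=1$.

\begin{theorem}\label{A}
Let $X$ be a Fano manifold of dimension $n\geq4$. A smooth surface $Z\subset X$ destabilizes $X$ if and only if it is one of the following:
\begin{enumerate}
\item[(a)] a plane in $\PP^n$;
\item[(b)] $\PP^1\times(\text{line})$ in $\PP^1\times\PP^{n-1}$;
\item[(c)] the preimage of a line of $\Lambda$ in the blowup of $\PP^n$ along a linear subspace $\Lambda$ of codimension $2$;
\item[(d)] the section $\PP(\cO_Z)$ of $\PP_Z(\cF\oplus\cO_Z)$, where $Z$ is a del Pezzo surface and $\cF$ is a nef bundle with $-K_Z-c_1(\cF)$ ample;
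\item[(e)] a plane in the smooth quadric $Q^4$.
\end{enumerate}
It strictly destabilizes $X$ exactly in case {\rm(c)} and in case {\rm(d)} with $\cF$ nontrivial.
\end{theorem}

Cases (a)--(d) are the standard pairs with $\dim Z=2$. In the next statement, $\sigma$ is the blowup along $Z$, $E$ is its exceptional divisor, and $\e(Z)$ is the Seshadri constant of $Z$ with respect to $-K_X$.

\begin{theorem}\label{B}
For each $d\geq1$ there is an integer $n_0(d)$ such that the following hold for every $d$-dimensional submanifold $Z$ of a Fano manifold $X$ of dimension $n\geq n_0(d)$.
\begin{enumerate}
\item $X$ is slope semistable but not slope stable with respect to $Z$ if and only if $(X,Z)$ is a product pair.
\item $(X,Z)$ is standard if and only if $Z$ destabilizes $X$ and $\sigma^*(-K_X)-\e(Z)E$ is not big.
\item If $d\leq3$, then $Z$ destabilizes $X$ if and only if $(X,Z)$ is standard.
\end{enumerate}
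\end{theorem}

The range $d\le 3$ in (3) is optimal.

\begin{theorem}\label{C}
For all $d\geq4$ and $n\geq d+2$, there is a Fano $n$-fold $X$ strictly destabilized by a $d$-dimensional submanifold $Z$ such that $(X,Z)$ is not standard.
\end{theorem}

These pairs extend an example of codimension one in \cite[Section~4]{F15}. We do not classify the nonstandard strictly destabilizing pairs with $d\geq4$. Nor do we obtain a value for $n_0(d)$; Example~\ref{quadric} shows that $n_0(d)>2d$ for $d\geq2$.

As in \cite{F11}, we study a second contraction of the blowup. We combine it with Riemann--Roch and with a vanishing theorem for the conormal bundle of $Z$. For points, vanishing theorems were used in a similar way by Bauer--Szemberg \cite{BS} and Liu--Zhuang \cite{LZ}.

The ground field is $\mathbb C$, submanifolds are connected, and $\PP(\cdot)$ parametrizes quotients of rank one.

\section{Slope stability and the second contraction}

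Besides vanishing theorems and the cone and contraction theorems, we use the following facts.
\begin{itemize}
\item[(F1)] Let $R$ be an extremal ray of length $\ell$ on a Fano $m$-fold. Every nontrivial fiber $F$ of its contraction satisfies $\dim\operatorname{Locus}(R)+\dim F\geq m+\ell-1$. If the contraction is birational with fibers of dimension $\leq1$, it is a smooth blowup with center of codimension $2$ \cite{W91}.
\item[(F2)] A Fano $m$-fold of index $>m$ is $\PP^m$, and one of index $m$ is a quadric \cite{KO}.
\item[(F3)] Let $\psi$ be an equidimensional morphism from a projective manifold onto a normal variety, and let $L$ be $\psi$-ample. If the general polarized fiber is $(\PP^u,\cO(1))$, then $\psi$ is the projective bundle $\PP(\psi_*L)$ \cite[Lemma 2.12]{Ft}.
\item[(F4)] A nef bundle with $c_1\equiv0$ on a Fano manifold is trivial. Indeed, it is an iterated extension of unitary flat bundles \cite[Theorem 1.18]{DPS}, while $\pi_1$ and $H^1(\cO)$ vanish.
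\end{itemize}

Let $Z$ be a submanifold of dimension $d\geq1$ and codimension $r\geq2$ in a Fano $n$-fold $X$. Let $\sigma:Y\to X$ be the blowup along $Z$, and let $\cN$ be the \emph{conormal} bundle. Then $E=\PP(\cN)$, with tautological class $\zeta=-E|_E$. Put
\begin{gather*}
\e=\e(Z)=\max\{x\mid\sigma^*(-K_X)-xE\text{ is nef}\},\\
\xi=\int_0^\e(r-x)\,(\sigma^*(-K_X)-xE)^{n-1}\cdot E\,dx .
\end{gather*}
By \cite[Proposition 3.2]{F15}, $Z$ destabilizes (resp.\ strictly destabilizes) $X$ if and only if $\xi\leq0$ (resp.\ $\xi<0$). This requires $\e>r$. When $\e>r$, the manifolds $Y$, $E$ and $Z$ are Fano \cite[Section 2]{HKLP}, so $\e$ is rational. Omitting pullbacks from the notation, we set
\[
u=\e-r,\qquad h=-K_X/\e,\qquad D=h-E .
\]
Then $D$ is nef and $D+h$ is ample on $Y$. The $\QQ$-twisted bundle $V=\cN\langle h\rangle$ on $Z$ is nef, and hence so is $M=c_1(V)$. We have
\begin{equation}\label{can}
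-K_Y=\e D+(u+1)E,\qquad -K_E=\e D-u\zeta=rD+uh,\qquad -K_Z=uh+M .
\end{equation}
Our Segre classes are $s_k(V)=\sigma_*(D|_E^{r-1+k})$, so that $s_1=c_1$ and $s_2=c_1^2-c_2$. The numbers
\[
\mu_j=h^j\cdot s_{d-j}(V)=h^j\cdot D^{n-1-j}\cdot E\qquad(0\leq j\leq d)
\]
are nonnegative, and $\mu_d>0$.

\begin{lemma}\label{formula}
Write $h|_Z=H+B/\e$ for some $\QQ$-divisors $H,B$, and put $s_k=s_k(\cN\langle H\rangle)$. Then
\begin{equation}\label{xi}
\xi=(n-1)!\sum_{j+k\leq d}\frac{\e^{r+j+k}\,\bigl(r(j+1-u)-uk\bigr)}{(r+j+k+1)!\,(d-j-k)!}\;H^j s_kB^{d-j-k}.
\end{equation}
In particular, $\xi$ is a positive multiple of
\[
\Theta=\sum_{j=0}^d\theta_j\mu_j,\qquad\theta_j=r(j+1-u)-u(d-j).
\]
\end{lemma}

\begin{proof}
On $E$ we have $\sigma^*(-K_X)-xE=(\e-x)H+x(\zeta+H)+B$. Expand the $(n-1)$-st power and use $\int_0^\e x^p(\e-x)^q\,dx=\e^{p+q+1}p!\,q!/(p+q+1)!$. The last assertion is the case $B=0$.
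\end{proof}

The $\theta_j$ increase strictly with $j$. Hence $\theta_0<0$ whenever $Z$ destabilizes $X$.

\begin{example}\label{standard}
For a standard pair put $H=\cO_X(1)$ and $B=-K_S-c_1(\cF)$. Then $r=\operatorname{rk}\cF$, and $-K_X=(r+u)H+B$ is ample. Projection from $Z$ makes $Y$ a $\PP^u$-bundle over $\PP(\cF)$, and $(r+u)(H-E)+B$ is the pullback of an ample class. So $\e=r+u$, the two meanings of $u$ agree, and $D$ is not big.

Since $\cN=\cF\boxtimes\cO(-1)$, only the terms with $j=u-1$ survive in \eqref{xi}. They are positive multiples of $-k\,s_k(\cF)B^{\dim S-k}$. Thus $\xi\leq0$, and by (F4) equality holds exactly when $\cF$ is trivial.
\end{example}

\begin{example}\label{quadric}
For a linear $\PP^d$ in $Q^{2d}$, projection from $\PP^d$ shows that $\e=2d$ and that $D$ is not big. Here $r=u=d$ and $V=\cO^{d+1}/\cO(-1)$. So $\mu_d=\mu_{d-1}=1$, the other $\mu_j$ vanish, and $\Theta=d-d=0$. This pair is not standard if $d\geq2$.
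\end{example}

For the rest of this section, assume that $Z$ destabilizes $X$. Since $Y$ is Fano, $D$ defines a contraction $\psi:Y\to W$, which is not an isomorphism. The classes $h$ and $E$ are $\psi$-ample. In particular $\sigma$ is finite on the fibers of $\psi$. Intersecting with $E$, we see that these fibers have dimension at most $d+1$.

\begin{lemma}\label{contr}
\begin{enumerate}
\item[(i)] We have $u+1=\ell/e$ for positive integers $\ell$ and $e$ such that $\psi$ has a fiber of dimension $\geq\ell-1$, and of dimension $\geq\ell$ if $D$ is big.
\item[(ii)] If $D$ is big, then $\mu_0>0$. If not, then $\psi_*\cO_E=\cO_W$.
\item[(iii)] Suppose that $D$ is not big and $4r\geq d^2$. Then $u$ is an integer, a general fiber of $\psi$ is a $\PP^u$ meeting $E$ in a hyperplane, and $\mu_j=0$ for $j<u-1$.
\item[(iv)] Let $k$ be a positive integer. All the cohomology of $S^k\cN$ vanishes if $k<u$, or if $k=u$ and $D$ is big.
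\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an extremal ray contracted by $\psi$ and a rational curve $C$ computing its length $\ell$. Put $e=E\cdot C$, and apply \eqref{can} and (F1).

(ii) If $\psi$ is birational, the effective $\psi$-ample divisor $E$ is not exceptional, by the negativity lemma. Otherwise $E$ dominates $W$, and $R^1\psi_*\cO(-E)=0$ because $-K_Y-E$ is ample.

(iii) Let $F$ be a general fiber and $f=\dim F-1$. Then $\mu_j=0$ for $j<f$, and $-K_F\equiv(u+1)E|_F$. By (F2), either the assertion holds or $u\leq f$. In the latter case $\theta_f\geq r-f(d-f)\geq0$ and $\theta_d>0$. This gives $\Theta>0$, a contradiction.

(iv) For $j=k,k+1$ the divisor $-jE-K_Y=\sigma^*(-K_X)-(r+j-1)E$ is nef and big. So $\cO_Y(-jE)$ has no cohomology, and neither has $\cO_E(-kE)$.
\end{proof}

Let $\Gamma\subset Z$ be a rational curve, and put $\lambda=-K_Z\cdot\Gamma$. Write the pullback of $\cN$ to its normalization as $\bigoplus_i\cO(a_i-b)$ with $\min a_i=0$. Put $a=\sum a_i$ and $t=h\cdot\Gamma-b$. By \eqref{can} and the nefness of $V$,
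\begin{equation}\label{split}
\lambda=\e t+ub+a,\qquad t\geq0,\qquad b+t>0,\qquad\deg\cN|_\Gamma=a-rb .
\end{equation}
If $b<0$, then $\lambda>-b(\e-u)\geq r$. Thus $b\geq0$ whenever $\lambda\leq r$.

\begin{lemma}\label{recon}
Suppose that $D$ is not big, $Z\cong S\times\PP^{u-1}$, and $\cN\cong\cF\boxtimes\cO(-1)$ with $\cF$ nef. Then $(X,Z)$ is standard.
\end{lemma}

\begin{proof}
Put $B=-K_S-c_1(\cF)$. Then $-K_X|_Z=B\boxtimes\cO(\e)$, so $B$ is ample. On $E=\PP(\cF)\times\PP^{u-1}$, the class $D$ is the pullback of the ample class $\cO_{\PP(\cF)}(1)+B/\e$. By Lemma~\ref{contr}(ii), $W=\PP(\cF)$.

Since $E$ is $\psi$-ample, all fibers of $\psi$ have dimension $u$. By \eqref{can}, (F2) and (F3), we get $Y=\PP(\psi_*\cO(E))$. The sequence
\[
0\to\cO_W\to\psi_*\cO(E)\to\cO_W(-1)^u\to0
\]
splits, because $W$ is Fano and $\cO_W(1)$ is nef. Thus $Y$, $E$ and the map $E\to Z$ depend only on $(S,\cF,u)$. They determine $(X,Z)$, which is therefore the standard pair with these data.
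\end{proof}

\section{Slopes of smooth surfaces in a Fano manifold}

In this section $Z$ is a destabilizing surface and $r\geq2$. From $\theta_0<0$ we get $u>r/(r+2)\geq1/2$. In Lemma~\ref{contr}(i) we have $\ell\leq4$, so $u\in\{1,2,3\}$. Riemann--Roch for $\cN=V\langle-h\rangle$, with $\ch_2(V)=\mu_0-M^2/2$ and $-K_Z=uh+M$, reads
\begin{equation}\label{RR2}
\chi(\cN)=r+\mu_0-\frac{r+2-u}{2}\,\mu_1-\frac{r(u-1)}2\,\mu_2 .
\end{equation}

\begin{proposition}\label{u23}
If $u\geq2$, then $(X,Z)$ is standard or $Z$ is a plane in $Q^4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{contr}(iv), $\chi(\cN)=0$.

Let $u=3$. By Lemma~\ref{contr}(i) and (iii), $D$ is not big and $\mu_0=\mu_1=0$. So $M\equiv0$, and \eqref{RR2} gives $h^2=1$. Thus $K_Z^2=9$, $Z=\PP^2$ and $h|_Z=\cO(1)$. By (F4), $\cN(1)$ is trivial, and Lemma~\ref{recon} applies.

Now let $u=2$, so that $\e\geq4$. We have
\begin{equation}\label{u2}
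\Theta=-(r+4)\mu_0-2\mu_1+r\mu_2,\qquad 2\mu_0=r(\mu_1+\mu_2-2).
\end{equation}
In particular $h(-K_Z-h)=\mu_1+\mu_2\geq2$. Put $h_0=-K_Z/\e$. If $c_1(\cN)=\e(h_0-h)$ were nef, we would have $(h_0-h)(-K_Z-h_0-h)\geq0$, that is,
\[
h(-K_Z-h)\leq h_0(-K_Z-h_0)=K_Z^2\,(\e-1)/\e^2\leq27/16 .
\]
So $\cN$ has negative degree on a minimal extremal rational curve $\Gamma$. By \eqref{split}, $b=1$ and $\lambda\in\{2,3\}$.

Suppose $\lambda=2$. Then $\Gamma$ is a fiber of a $\PP^1$-bundle $p:Z\to\PP^1$, and \eqref{split} shows that $\cN$ is $\cO(-1)^r$ on every fiber and that $h\cdot\Gamma=1$. Let $C_0$ be a minimal section, and let $H$ be the divisor with $H\cdot\Gamma=1$ and $H\cdot C_0=0$. Then $\cN=p^*\cF(-H)$ with $\cF=\cN|_{C_0}$, and $V$ is pulled back from $\PP^1$. Hence $\mu_0=0$ and $D$ is not big. We apply \eqref{split} to $C_0$.
\begin{itemize}
\item If $Z=\mathbb F_1$, then $a=b=0$ on $C_0$. So $h=H+\Gamma/\e$ and $M=r\Gamma/\e$, which gives $\Theta=r>0$.
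\item If $Z=\PP^1\times\PP^1$ and $\cF$ is not nef, then $b=1$ and $t=0$ on $C_0$. So $M\equiv0$ and $\Theta>0$.
\end{itemize}
Therefore $Z=\PP^1\times\PP^1$ with $\cF$ nef, and Lemma~\ref{recon} applies.

Suppose $\lambda=3$. Then $Z=\PP^2$ and $a\leq1$. If $a=0$, then by \eqref{split} the bundle $\cN(1)$ is trivial on every line, hence trivial \cite{OSS}, and $t>0$. So $V$ is ample, $\psi|_E$ is finite, and the fibers of $\psi$ have dimension $\leq1$. This contradicts Lemma~\ref{contr}(i).

Hence $a=1$, $t=0$ and $h|_Z=M=\cO(1)$. By \eqref{u2}, $\mu_0=0$ and $\Theta=r-2$. So $r=2$, $n=\e=4$, and $D$ is not big. The class $D|_E$ is integral, so it descends to a line bundle along the contraction $E\to W$ of the Fano manifold $E$. It follows that $D$ and $h=D+E$ are integral classes. By (F2), $X=Q^4$ with hyperplane class $h$, and $Z$ is a plane.
\end{proof}

\begin{lemma}\label{sections}
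If $u=1$, then $D$ is not big and $h^0(\cN)=\chi(\cN)\geq r$. More precisely, with $A=-K_X|_Z$,
\begin{equation}\label{genus}
\e\,(\chi(\cN)-r)\geq A(A+K_Z).
\end{equation}
\end{lemma}

\begin{proof}
Here $\Theta=-2\mu_0+(r-1)\mu_1+2r\mu_2$ and $A(A+K_Z)=\e(r\mu_2-\mu_1)$. Eliminating $\mu_0$ by \eqref{RR2} gives
\[
\e\,\Theta/2=\e(r-\chi(\cN))+A(A+K_Z),
\]
which proves \eqref{genus}. Since $A(A+K_Z)=2h^0(K_Z+A)-2\geq-2$ and $\e\geq3$, we get $\chi(\cN)\geq r$. By Lemma~\ref{contr}(iv), $D$ is not big, and by (iii), $E\to W$ is birational. So $\zeta-K_E=\e D|_E$ is nef and big, and $\cN$ has no higher cohomology.
\end{proof}

\begin{lemma}\label{two}
If $u=1$ and $\cN$ is not nef, then $(Z,\cN)$ is
\[
(\PP^2,\ \cO(1)\oplus\cO(-1))\qquad\text{or}\qquad(\PP^1\times\PP^1,\ \cO(1,0)\oplus\cO(0,-1)).
\]
\end{lemma}

\begin{proof}
We first record three consequences of \eqref{split}.
\begin{enumerate}
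\item[(1)] On a $(-1)$-curve, $\cN$ is $\cO^r$ or $\cO(-1)^r$.
\item[(2)] On a smooth fiber of a conic bundle, $\cN$ is nef of degree $\leq1$, or has degree $\leq1-r$.
\item[(3)] If $\Gamma$ is the preimage of a general line under a birational morphism $Z\to\PP^2$, then $\deg\cN|_\Gamma>1-r$.
\end{enumerate}
For (3), note that otherwise $a\leq1\leq b$. Then the inequality
\begin{equation}\label{restr}
h^0(\cN)\leq\sum_{j\geq0}h^0(\cN|_\Gamma(-j))
\end{equation}
gives $h^0(\cN)\leq1$, contrary to Lemma~\ref{sections}.

Assume for the moment that $Z\neq\PP^1\times\PP^1$. A conic bundle on $Z$ with fiber $f$ has a section $C_0$ which is a $(-1)$-curve, and $C_0+f$ is a class as in (3). So $\cN$ is nef on every smooth fiber. Moreover $\cN$ is trivial on every $(-1)$-curve. For $\mathbb F_1$ this follows from (1)--(3). If $\rho(Z)\geq3$, it holds because the curve is a component of a singular conic.

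Now let $Z$ be arbitrary, and choose an extremal ray $R$ of $E$ with $\zeta\cdot R<0$. Its contraction is birational because $\zeta$ is effective, and $\sigma$ is finite on its fibers.

\emph{Case 1: some fiber has dimension $2$.} This fiber maps onto $Z$. So all curves in $Z$ are numerically proportional, $Z=\PP^2$, and $b\geq1$ on every line. Then $\deg A\geq\e=r+1$, and \eqref{genus} gives $h^0(\cN)\geq2r-2$. By \eqref{restr} and $h^0(\cN)\geq r$, there is a positive summand on every line. Since $a+b\leq3$, the splitting type is always $(1,-1,\dots,-1)$. Now \eqref{restr} gives $h^0(\cN)\leq3$, so $r=2$. By Van de Ven's theorem, a uniform bundle of rank two and even degree on $\PP^2$ splits \cite{OSS}. This is the first pair.

\emph{Case 2: all fibers have dimension $\leq1$.} By (F1) the contraction is a smooth blowup. Let $\Sigma$ be its exceptional divisor and $C$ a general nontrivial fiber. Then $\Sigma\cdot C=K_E\cdot C=-1$, and \eqref{can} gives $\zeta\cdot C=-1$. The divisor $\Sigma$ is a fixed component of $|\zeta|$, so it has degree $0$ or $1$ on the fibers of $E\to Z$. In degree $0$ it would be the preimage of a $(-1)$-curve on which $\cN$ is not nef, which we have excluded.

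So $\Sigma\sim\zeta-L_1$ for a line bundle $L_1$ on $Z$ with $h^0(L_1)=h^0(\cN)\geq r$ and $L_1\cdot C=0$. The corresponding map $L_1\to\cN$ has finitely many zeros. The curves $f=\sigma(C)$ cover $Z$ and have degree $0$ on the moving part of $|L_1|$. Hence $f^2=0$, and they are the fibers of a conic bundle. As $\cN|_f$ is not nef, $Z=\PP^1\times\PP^1$ and $L_1=\cO(k,0)$ with $k\geq r-1$.

Applying (2) to the other ruling, we find that $k=1$, $r=2$, and $\cN$ has degree $1$ there. By \eqref{split}, $\cN|_f=\cO\oplus\cO(-1)$. So $\cN/L_1=\mathcal I(0,-1)$ for an ideal $\mathcal I$ of finite colength. Since $\chi(\cN)\geq2$, we have $\mathcal I=\cO$. The extension splits, giving the second pair.
\end{proof}

Both pairs satisfy \eqref{genus}, so a global argument is needed to remove them.

\begin{proposition}\label{u1}
If $u=1$, then $(X,Z)$ is standard.
\end{proposition}

\begin{proof}
By Lemmas \ref{recon} and \ref{sections}, it suffices to exclude the pairs in Lemma~\ref{two}. Write $\cN=L_1\oplus L_2$ in the order given there, so that $L_1-L_2$ is ample. Let $\Sigma=\PP(L_2)\subset E$. The class $\zeta-L_2$ defines a morphism $E\to W_0$ which contracts $\Sigma$ to a point $v$ and is an isomorphism elsewhere.

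We have $h|_Z=\cO(1)$ or $\cO(\frac13,1)$, and $D|_E=(\zeta-L_2)+(L_2+h)$. So the curves in $E$ contracted by $\psi$ lie in $\Sigma$. They are numerically proportional to a curve $C_0$, which is a line or a ruling. In particular $E\to W_0$ factors through $W$, and so it extends to a morphism $\psi_0:Y\to W_0$.

The normal bundle of $\Sigma$ in the fourfold $Y$ is an extension of $L_2^{-1}$ by $L_2\otimes L_1^{-1}$. It has $H^1=0$ and $H^0\neq0$, so $\Sigma$ moves in $Y$. A nearby deformation $\Sigma'\cong\Sigma$ is contracted to a point by $\psi_0$. It meets $E$ in at least a curve, since $E|_\Sigma\not\equiv0$. Hence $\psi_0(\Sigma')=v$. A one-parameter family of such deformations sweeps out a prime divisor $\Phi\subset\psi_0^{-1}(v)$. It is covered by deformations of $C_0$, and $\Phi\cap E=\Sigma$ as sets. Since $\Sigma\cdot C_0<0$ on $E$, we get $\Phi\cdot C_0<0$.

Consequently $Y$ has an extremal ray $R$ with $D\cdot R=0$ and $\Phi\cdot R<0$. Its length is at least $2$ by \eqref{can}. By (F1), the nontrivial fibers of its contraction $\varphi$ have dimension $\geq2$, so they contain curves of $E$. Hence $[C_0]\in R$. Thus $\Phi$ is the exceptional locus of $\varphi$, and $\varphi(\Phi)=\varphi(\Sigma)$. Since $\varphi$ and $\psi$ contract the same curves of $\Sigma$, the map $\varphi(\Phi)\to W$ is finite. So every curve in $\Phi$ contracted by $\psi$ lies in $R$.

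Finally, let $C$ be a limit of general fibers of $\psi$ passing through a point of $\Phi$. It is irreducible, because $E$ is $\psi$-ample and $E\cdot C=1$. General fibers miss $\Phi$, so $\Phi\cdot C=0$ and therefore $C\subset\Phi$. Then $[C]\in R$ and $\Phi\cdot C<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Propositions \ref{u23} and \ref{u1} show that a destabilizing surface is on the list. Examples \ref{standard} and \ref{quadric} give the converse and the last assertion.
\end{proof}

\section{Slopes of submanifolds of large codimension}

Fix $d$, and consider a sequence of destabilizing pairs $(X,Z)$ with $\dim Z=d$ and $r\to\infty$. We pass to subsequences freely and omit the index. Statements about $(X,Z)$ refer to all members of a suitable subsequence. By Lemma~\ref{contr}(i) we may take $u$ constant. Then $\theta_0<0$ forces $u\geq1$.

Fano $d$-folds form a bounded family \cite{KMM}, so we may assume that all the $Z$ are fibers of one smooth family of Fano manifolds over a connected base. We identify their cohomology rings by parallel transport. This preserves Chern classes, and it preserves Mori cones by \cite{W09}. For a $\QQ$-divisor $L$ on $Z$, let $\chi(L)$ be the value of the Riemann--Roch polynomial.

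\begin{lemma}\label{limit}
There are nef $\QQ$-divisor classes $H$ and $B$, independent of $r$, with the following properties.
\begin{enumerate}
\item[(i)] $h|_Z=H+B/\e$, and $-K_Z-uH-B$ is nef. For every rational curve $\Gamma$ with $\lambda\leq d+1$, we have $H\cdot\Gamma=b$ and $B\cdot\Gamma=\e t$.
\item[(ii)] The numbers $H^js_kB^{d-j-k}$ in \eqref{xi} are independent of $r$.
\item[(iii)] For fixed $k\geq1$ and a fixed integral class $L$,
\[
\chi(S^k\cN\otimes L)=\tbinom{r+k-1}{k}\bigl(\chi(L-kH)+O(1/r)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Rational curves with $\lambda\leq d+1$ generate the Mori cone. By \eqref{split}, there are only finitely many possible triples $([\Gamma],a,b)$ for them. We may assume that the set of triples which occur is constant. We have $h\cdot\Gamma=b+(\lambda-ub-a)/\e$. Comparing two members with different $\e$ produces classes with $H\cdot\Gamma=b$ and $B\cdot\Gamma=\lambda-ub-a$. These numbers are nonnegative, as is $(-K_Z-uH-B)\cdot\Gamma=a$.

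(ii) Products of Schur classes of nef $\QQ$-twisted bundles have nonnegative degree \cite[\S\S8.2--8.3]{L}. So a product of Segre classes of such bundles lies between $0$ and the corresponding product of powers of first Chern classes. Apply this to $V$, to nef divisors, and to a fixed globally generated twist of $\Omega_Z$. Since $-K_Z-M$ is nef, all intersection numbers formed from the Chern classes of $V$ and $Z$ and from fixed divisor classes are bounded. The formula
\[
s_k(V\langle L\rangle)=\sum_i\tbinom{r-1+k}{i}L^is_{k-i}(V),
\]
with $L=-B/\e$, shows that the numbers in (ii) are bounded. The same formula for $\cN\langle H\rangle$ shows that their denominators are bounded. So we may assume that they are constant.

(iii) The components of positive degree of $\ch(S^kV)$ are polynomials in the $\ch_i(V)$, $i\geq1$, with coefficients $O(r^{k-1})$. Apply Riemann--Roch and the bounds just obtained.
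\end{proof}

Put $P(x)=\chi(xH)$. Then $P(0)=1$. As $H$ is semiample, the degree of $P$ is the numerical dimension of $H$. By Lemmas \ref{contr}(iv) and \ref{limit}(iii), for positive integers $k$,
\begin{equation}\label{roots}
P(-k)=0\quad\text{if $k<u$, or if $k=u$ and $D$ is big.}
\end{equation}

\begin{proposition}\label{notbig}
If $u=1$ or $D$ is not big, then $(X,Z)$ is standard.
\end{proposition}

\begin{proof}
In both cases $u$ is an integer and $\mu_j=0$ for $j<u-1$.

\emph{Step 1: $P(x)=\binom{x+u-1}{u-1}$.} By \eqref{roots} it suffices to show that $\deg P\leq u-1$. Put $c=d+1-u$; we may assume $c\geq1$. We have $\theta_{u-1}=-uc$ and $\theta_u=r-u(c-1)>0$. So $\Theta\leq0$ implies $\mu_{u-1}>0$ and $\mu_u/\mu_{u-1}=O(1/r)$.

Let $\alpha,\beta,\gamma$ be nef classes on a projective variety of dimension $c$. By Siu's criterion \cite[Theorem 2.2.15]{L}, $\alpha-x\beta$ is big if $x\ge 0$ and $\alpha^c>cx\,\alpha^{c-1}\beta$. Hence
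\[
\alpha^c\,(\beta\gamma^{c-1})\leq c\,(\alpha^{c-1}\beta)(\alpha\gamma^{c-1}).
\]
Apply this to $(D,h,-K_Z)$ on complete intersections in $E$ of $r-1$ ample classes tending to $D$ and $u-1$ ample classes tending to $h$. We obtain
\[
\mu_{u-1}\cdot h^u(-K_Z)^{c-1}\leq c\,\mu_u\cdot h^{u-1}M(-K_Z)^{c-1}.
\]
Letting $r\to\infty$ gives $H^u(-K_Z)^{c-1}=0$, as required. Since $P(-u)\neq0$, it also follows that $D$ is not big when $u=1$.

\emph{Step 2: $Z=S\times\PP^{u-1}$ and $\cN=\cF\boxtimes\cO(-1)$.} If $u=1$, then $H=0$ and we take $S=Z$. Let $u\geq2$, and let $G\cong\PP^{u-1}$ be a general fiber of $E\to W$. Then $h|_G=-\zeta|_G=\cO(1)$. Choose $m\geq1$ with $mH$ integral. The class
\begin{equation}\label{adj}
\zeta+mH-K_E=(r+1)D+(u-1)h+mH
\end{equation}
is ample, so $h^0(\zeta+mH)=rP(m-1)+O(1)>0$. Hence $H|_G$ is ample.

Let $q:Z\to T$ be the contraction defined by $H$. By Step 1, $\dim T=u-1$ and $H$ descends to a class of volume $1$. So $G\to T$ is finite of degree $H^{u-1}\cdot G\leq h^{u-1}\cdot G=1$. Thus $T\cong\PP^{u-1}$, $H=q^*\cO(1)$ and $B|_G\equiv0$.

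Let $p:Z\to S$ be the contraction defined by $B$. The map $(p,q)$ is finite because $h$ is ample. So a general fiber of $p$ has dimension at most $u-1$, and it equals some $\sigma(G)$. Hence $(p,q):Z\to S\times\PP^{u-1}$ is finite and birational, and so is an isomorphism. On the fibers of $p$, the bundle $\cN(H)$ is nef with $c_1=0$ by \eqref{can}. By (F4), $\cN(H)=p^*\cF$ for a bundle $\cF$ on $S$.

\emph{Step 3: $\cF$ is nef.} We may assume $\dim S\geq1$. The class $B=-K_S-c_1(\cF)$ is ample on $S$, and $\cF\langle B/\e\rangle$ is nef. So $\PP(\cF)$ is Fano. For $m=1$ the class \eqref{adj} is nef and big, also when $u=1$. Hence $h^0(\cF)=r+O(1)$.

We claim that the sections of $\cF$ vanishing at a point $s\in S$ form a space of dimension bounded independently of $s$ and $r$. Let $\Gamma\ni s$ be a smooth curve which is a complete intersection of members of a fixed very ample multiple $A$ of $-K_S$. Every quotient of $\cF|_\Gamma$ has degree $\geq-B\cdot\Gamma$. So every subsheaf has degree at most $\kappa=-K_S\cdot\Gamma$, which is bounded.

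If $L$ is a line bundle of degree $l\geq1$ on $\Gamma$, the sections of $\cF|_\Gamma\otimes L^{-1}$ generate a subsheaf $\mathcal G$ with $\deg\mathcal G+l\operatorname{rk}\mathcal G\leq\kappa$. Thus $h^0(\cF|_\Gamma\otimes L^{-1})\leq\deg\mathcal G+\operatorname{rk}\mathcal G\leq\kappa$, and this number is $0$ if $l>\kappa$. Filter the sections vanishing at $s$ by their order along $\Gamma$. Taking $L=\cO_\Gamma(s)$ and $L=\cO_\Gamma(jA)$, $j\geq1$, proves the claim.

So the evaluation map of $\cF$ has bounded corank at every point, and the base locus of $\cO_{\PP(\cF)}(1)$ has bounded dimension. An extremal ray on which $\cO(1)$ is negative has its locus inside this base locus. For large $r$ this contradicts (F1). Thus $\cF$ is nef, and Lemma~\ref{recon} applies.
\end{proof}

\begin{proposition}\label{nonzero}
If $D$ is big, then $\xi\neq0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{notbig}, $u>1$. Put $N_m=\sum_{j+k=m}H^js_kB^{d-m}$. Substituting $r=\e-u$ in \eqref{xi}, we see that $\xi$ is a positive multiple of $\Xi(\e)$, where
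\[
\Xi(x)=\sum_{m=0}^d\frac{x^m}{(d-m)!}\,\bigl(u(u-1-m)N_m+xN_m'\bigr)\prod_{l=m+2}^{d+1}(x-u+l)
\]
and $N_m'=\sum_{j+k=m}(j+1-u)H^js_kB^{d-m}$. By Lemma~\ref{limit}(ii), this polynomial is independent of $r$. Since $\e\to\infty$, it is enough to show that $\Xi\neq0$.

Let $Z'$ be a general fiber of the contraction defined by $B$, and put $m_0=\dim Z'$. The summands with $m<m_0$ vanish. On $Z'$ the class $H\equiv h$ is ample and $\cN\langle H\rangle$ is nef, so $N_{m_0}>0$.

Suppose that $m_0=u-1$. Then the Fano manifold $Z'$ is covered by rational curves with $\lambda\leq u$. They satisfy $h\cdot\Gamma=b\geq1$, hence $M\cdot\Gamma=0$. Such curves cover $Z$, so $\mu_0\leq M^d=0$. This contradicts Lemma~\ref{contr}(ii). Thus $m_0\neq u-1$.

Now compare orders of vanishing at $x=0$. If $u$ is an integer and $m_0\leq u-2$, the summand with $m=m_0$ has order exactly $m_0+1$. A later summand has order at least $m+1$ if $m\le u-1$, and at least $u$ if $m\ge u$; so its order is at least $m_0+2$. In the remaining cases the summand with $m=m_0$ has order exactly $m_0$, and the later ones have larger order. Hence $\Xi\neq0$.
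\end{proof}

For threefolds we need one numerical fact. Its statement is independent of the sequence above.

\begin{lemma}\label{delta}
Let $Z$ be a Fano threefold, and let $H,B$ be nef $\QQ$-divisors on it. Assume that $\bar M=-K_Z-2H$ is big, $\bar M-B$ is nef, $\chi(-H)=\chi(-2H)=0$, and $H$ has integral degree on rational curves of anticanonical degree $\leq4$. Then
\[
\delta:=2\,\frac{d}{dy}\Big|_{y=0}\chi(-H+yB)<2 .
\]
\end{lemma}

\begin{proof}
We use induction on $\rho(Z)$ and Mori's list of extremal contractions of threefolds \cite{M}. The hypotheses give
\begin{equation}\label{cubic}
\chi(xH)=(x+1)(x+2)(H^3x+3)/6 .
\end{equation}
In particular $H\not\equiv0$. Take a minimal extremal rational curve $\Gamma$ with $H\cdot\Gamma\geq1$. Its degree is $\lambda=2H\cdot\Gamma+\bar M\cdot\Gamma\leq4$.

Suppose $\bar M\cdot\Gamma=0$. The contraction is then birational of length $\geq2$. So it is the blowup of a point of a smooth Fano threefold $Z_1$, with exceptional divisor $\Delta$, and $H\cdot\Gamma=1$. The classes $H_1=H+\Delta$, $B$ and $\bar M$ descend to nef classes on $Z_1$. For $k=1,2$ we have $\chi_Z(-kH+yB)=\chi_{Z_1}(-kH_1+yB)$. Taking strict transforms of curves does not increase the anticanonical degree. So $(Z_1,H_1,B)$ satisfies the hypotheses, with the same $\delta$, and induction applies.

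Suppose $\bar M\cdot\Gamma>0$. Then $H\cdot\Gamma=1$ and $\lambda\geq3$. So either $\rho(Z)=1$, or $\lambda=3$ and $Z$ is a $\PP^2$-bundle over $\PP^1$. Put $\beta=B\cdot\Gamma\leq\lambda-2$. In the first case $B\equiv\beta H$. In the second, $B-\beta H$ is a multiple of the fiber, and $\chi$ vanishes on all classes of degree $-1$ on $\Gamma$. In both cases \eqref{cubic} gives $\delta=\beta(1-H^3/3)$. If $\lambda=3$, then $\delta\leq1$. If $\lambda=4$, then $H^3>0$ and $\delta<2$.
\end{proof}

\begin{proposition}\label{three}
If $d=3$, then $D$ is not big.
\end{proposition}

\begin{proof}
Suppose that $D$ is big. By Proposition~\ref{notbig} and Lemma~\ref{contr}, we have $u\in\{2,3\}$, $\mu_0>0$ and $\chi(\cN)=0$. Also $P(-1)=P(-2)=0$.

Write $\chi(L)=g(L-K_Z/2)$, where $g(w)=w^3/6-\eta w$ and $\eta=(K_Z^2-2c_2(Z))/24$. With $w=-h-K_Z/2=(M+(u-2)h)/2$, Riemann--Roch gives
\[
\chi(\cN)=\ch_3(V)+\ch_2(V)\,w+M(w^2/2-\eta)+rg(w).
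\]
Substitute $\ch_2(V)=s_2(V)-M^2/2$ and $\ch_3(V)=(s_3(V)-Ms_2(V))/2+M^3/6$. The terms not involving $s_2(V)$ or $s_3(V)$ add up to $g(M-w)+(r+1)g(w)$. Therefore
\begin{equation}\label{RR3}
0=\chi(\cN)=\tfrac12\bigl(\mu_0+(u-2)\mu_1\bigr)+\chi((1-u)h)+(r+1)\chi(-h).
\end{equation}

If $u=3$, then $\psi$ has a fiber of dimension $4$. Its intersection with $E$ maps onto $Z$. So $V$ is not ample on any curve, and $t=0$ on every rational curve. Hence $B=0$ and $h|_Z=H$. Now \eqref{RR3} gives $\mu_0+\mu_1=0$, a contradiction.

If $u=2$, then \eqref{RR3} says $\mu_0=-2\e\chi(-H-B/\e)$. So $\mu_0$ tends to the number $\delta$ defined in Lemma~\ref{delta}. If $\bar M=-K_Z-2H$ is big, that lemma gives $\delta<2$. Otherwise $\mu_0\leq M^3\to0$, and $\delta=0$. Comparing coefficients of $x^2$ in \eqref{cubic}, which holds in both cases, gives $H^2\bar M=2$. Hence
\[
\frac{\Theta}{r}=\frac{-(r+6)\mu_0-4\mu_1+(r-2)\mu_2+2r\mu_3}{r}\longrightarrow-\delta+2+2H^3>0 .
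\]
This contradicts $\Theta\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Standard and product pairs have the stated properties by Example~\ref{standard}. If one of the converse implications failed for arbitrarily large $n$, the counterexamples would form a sequence as above. Proposition~\ref{notbig} excludes this for (2). If $\xi=0$, then $D$ is not big by Proposition~\ref{nonzero}. So the pair is standard, and it is a product pair by Example~\ref{standard}. This gives (1).

For (3), the case $d=1$ is \cite{F11}, and the case $d=2$ is Theorem~\ref{A}. The case $d=3$ follows from Propositions \ref{three} and \ref{notbig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $X$ be the blowup of $\PP^n$ at a point, with exceptional divisor $\Delta$. Let $Z$ be the strict transform of a linear $\PP^d$ through the point. Let $H_0$ be the hyperplane class and $H=H_0-\Delta$. Then $-K_X=2H_0+(n-1)H$, and $Z$ is a complete intersection of $r$ members of $|H|$. So $\sigma^*(-K_X)-(n-1)E$ is nef and big. A line in $\Delta$ meeting $Z$ in one point shows that $\e=n-1$. Thus $D$ is big, and the pair is not standard.

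Since $E=Z\times\PP^{r-1}$, we find
\begin{align*}
\binom{n-1}{d}^{-1}\xi&=\int_0^{n-1}(r-x)\,x^{r-1}\bigl((n+1-x)^d-(n-1-x)^d\bigr)\,dx\\
&=\frac{2(n-1)^r}{n+1}\left(2^d-\binom nd^{-1}(n-1)^d\right).
\end{align*}
For $d\geq4$ we have $2^d<d!$ and $n(n-1)\cdots(n-d+1)<(n-1)^d$. Hence $\xi<0$.
\end{proof}

A standard pair with $\rho(X)=1$ has $X=\PP^n$. Theorems \ref{A} and \ref{B} therefore give the following counterpart of \cite[Theorem 1.3]{HKLP}.

\begin{corollary}
Let $X\not\cong\PP^n$ be a Fano manifold of Picard number $1$ and dimension $n\geq4$. Then $X$ is slope stable with respect to every smooth surface, except for the planes in $Q^4$. If $n\geq n_0(3)$, it is also slope stable with respect to every smooth threefold.
\end{corollary}

Since K-semistability implies slope semistability, Theorem~\ref{B}(1) has the following consequence for every $d$.

\begin{corollary}
A K-semistable Fano manifold $X$ of dimension $n\geq n_0(d)$ is slope stable with respect to a $d$-dimensional submanifold $Z$ unless $(X,Z)\cong(S\times\PP^m,S\times\PP^k)$ with $\PP^k\subset\PP^m$ linear.
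\end{corollary}

\end{document}
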